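# Vertically symmetric alternating sign trapezoids: determinants, product formulas, and the Ayyer–Behrend–Fischer conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höngesberg expressed the two-parameter generating function of vertically symmetric alternating sign trapezoids as a multiple constant term. We show that it is a single determinant, and we obtain a product formula for the number of these trapezoids. We also prove the conjecture of Ayyer, Behrend and Fischer that motivated his work: vertically symmetric alternating sign triangles and vertically symmetric alternating sign matrices are equinumerous for every number of −1s. These results follow from a determinant formula for a larger class of arrays, with a parameter for every pair of rows and every inner column.

## 1. Introduction

### 1.1 Previous results

An *$(n,l)$-alternating sign trapezoid* is an array with entries $0,\pm1$ and $n$ centred rows of lengths $2n+l-2,\dots,l+2,l$. Nonzero entries alternate in rows and columns, the top nonzero entry of a column is $1$, each row sums to $1$, and each of the central $l-2$ columns sums to $0$. For $l=1$ the bottom entry may also be $0$. An *alternating sign triangle* of order $n+1$ is an $(n,3)$-trapezoid with a bottom entry $1$ appended.

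Vertical symmetry forces $l$ to be odd. An odd number $n$ of rows is possible only for $l=1$, and this case gives two copies of the case $(n-1,3)$ [H1, §2]. So we take $n=2m$. Put
$$V_{m,l}(P,Q)=\sum P^{p}Q^{\mu},$$
summed over the vertically symmetric $(2m,l)$-trapezoids. Here $\mu$ counts the $-1$s strictly left of the axis. The exponent $p$ counts the *10-columns* there, that is, the columns with sum $1$ and bottom entry $0$.

Höngesberg gave a weighted enumeration of halved monotone triangles [H1, Theorem 3.1]. From it he deduced [H1, Theorem 4.3] that $V_{m,l}$ is the constant term of
$$\frac1{m!}\prod_{i=1}^m\frac{Q+(Q-P)x_i}{x_i^{2m-2}(1+x_i)^{m+(l-5)/2}\,(Q(1+x_i)^2-x_i^2)}$$
$$\times\prod_{i<j}\frac{(x_j-x_i)^2(x_i+x_j+x_ix_j)\big(Q+(Q-1)(x_i+x_j)+(Q-2)x_ix_j\big)(Q-x_ix_j)}{Q(1+x_i)(1+x_j)-x_ix_j}.$$
He presented this as a step towards the conjecture from [ABF] that is our Theorem B.

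To my knowledge this constant term is the best previous result on $V_{m,l}$, even for $P=Q=1$, and the conjecture has remained open. Determinants are known for trapezoids without symmetry [F, H2]. The refined results on vertical symmetry in [FS, FH, FR] concern matrices rather than triangles or trapezoids.

### 1.2 New results

Write $\langle t^a\rangle$ for the coefficient of $t^a$, and $(a)_j=a(a+1)\cdots(a+j-1)$.

**Theorem A.** For $m\ge1$ and $l=2k+1\ge1$,
$$V_{m,l}(P,Q)=\det_{0\le i,j<m}\Big(\langle t^{2i-j}\rangle\,(1+Pt)(1+Qt)^{i+k-1}(1+t)^j\Big).\tag{1}$$
In particular,
$$V_{m,l}(1,1)=\prod_{j=1}^{m-1}\frac{(l+2j+1)_j\,(\frac l2+2j+1)_{j-1}}{2\,(j)_j\,(\frac l2+j+1)_{j-1}},\qquad V_{m,l}(1,2)=\prod_{j=1}^{m-1}\frac{4^j\,j!\,(k+j)_j}{(2j)!}.\tag{2}$$
The first number also counts the cyclically and vertically symmetric lozenge tilings of a hexagon with sides alternately $2m$ and $2m+l-1$ and a central triangular hole of side $l-1$.

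For example, $V_{2,l}=1+P+kQ$ and $V_{3,3}(1,Q)=6+13Q+6Q^2+Q^3$.

**Theorem B** (conjectured in [ABF]). For all $m$ and $j$, there are as many vertically symmetric alternating sign triangles of order $2m+1$ with $j$ entries $-1$ as there are vertically symmetric alternating sign matrices of order $2m+1$ with $j$ entries $-1$.

We prove more general statements. A *U-trapezoid of type $(m,d)$* is an integer array $(a_{ij})$, with $1\le i\le 2m$ and $i\le j\le 2m+d$, such that:

- **(U1)** all partial row sums (from the left) and partial column sums (from the top) are $0$ or $1$;
- **(U2)** the row sums $s_i$ satisfy $s_{2i-1}+s_{2i}=1$;
- **(U3)** each of the last $d$ columns, called the *inner* columns, has sum $0$.

Let $p$ be the number of 10-columns, and let $u=s_1+s_3+\dots+s_{2m-1}$.

The central column of a vertically symmetric $(2m,2d+3)$-trapezoid is $1,-1,\dots,1,-1$. So the left halves of these trapezoids are exactly the U-trapezoids of type $(m,d)$ with $u=0$.

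Call a zero entry *concordant* if the partial row and column sums at it are equal, and *discordant* otherwise. Let $\mu_0$ count the $-1$s in the first $2m$ columns. In the $r$th inner column, let $\mu_r$ count the $-1$s, and let $2\nu_r$ be the number of concordant zeros minus the number of discordant zeros. Put
$$\kappa_X(t)=\frac{(1+(Q-1+X)t)\,(1+(Q-1+X^{-1})t)}{1+Qt},\qquad\text{so that }\kappa_1(t)=1+Qt.$$

**Theorem C.** Summing over U-trapezoids of type $(m,d)$,
$$\sum P^pR^uQ^{\mu_0}\prod_{r=1}^dX_r^{\nu_r}(Q-2+X_r+X_r^{-1})^{\mu_r}$$
$$=\det_{0\le i,j<m}\Big(\langle t^{2i+1-j}\rangle\,(R+t+Rt)(1+Pt)(1+Qt)^i(1+t)^j\prod_{r=1}^d\kappa_{X_r}(t)\Big).\tag{3}$$
With $k=d+1$, the number of U-trapezoids is
$$\prod_{i=0}^{m-1}\frac{(k+3i+2)\,i!\,(k+i)!\,(k+2i+2)_i\,(2k+2i+1)_i}{(2i+1)!\,(k+2i)!}.\tag{4}$$
For $d=0$ this is the number $3,25,588,\dots$ of half-turn symmetric alternating sign matrices of order $2m+1$.

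At $R=0$, formula (3) refines Höngesberg's generating function by $d$ further variables.

To state the most general determinant, put $[x]=x-x^{-1}$. We often use $[x]^2-[y]^2=[xy][x/y]$. Let $f(z)$ and $h(z)$ be arbitrary linear combinations of $z$ and $z^{-1}$, and set
$$e(z)=[qz^2],\qquad g(z)=f(1/(qz)),\qquad \tilde h(z)=h(1/(q^2z)).$$
Give row $i$ and column $i$ the parameter $z_i$, where
$$(z_1,\dots,z_{2m})=(x_1,x_1^{-1},\dots,x_m,x_m^{-1}),$$
and give the inner columns the parameters $w_1,\dots,w_d$. A cell with row parameter $z$ and column parameter $w$ has the following weight.

| | nonzero entry | concordant zero | discordant zero |
|---|---|---|---|
| cell $(i,j)$, $i<j$ | $[q^2]$ | $[qzw]$ | $[q/(zw)]$ |
| cell $(i,i)$ | $f(z)$ | $e(z)$ | $g(z)$ |

The $i$th pair of rows has the additional weight $h(x_i)$ if $s_{2i-1}=1$, and $\tilde h(x_i)$ otherwise. Let $Z_{m,d}$ be the sum, over all U-trapezoids, of the product of these weights.

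Define $Z^{\square}_m(x;y)$ in the same way for $2m\times m$ matrices that satisfy (U1) and (U2) and have all column sums $1$. Their columns have parameters $y_1,\dots,y_m$, and all their cells are weighted by the first line of the table. Finally put
$$D(x,y)=[qy/x]\,[q/(xy)]=[q/x]^2-[y]^2,$$
$$E(x,y)=D(x,y)D(x^{-1},y),\qquad \Delta(x)=\prod_{i<j}\big([x_i]^2-[x_j]^2\big).$$

**Theorem D.** We have
$$Z_{m,d}=\frac{\prod_i[q^2x_i^2]\prod_{i,j}E(x_i,x_j)}{\Delta(x)^2}\,\det_{1\le i,j\le m}\Bigg(\sum_{\xi\in\{x_i,x_i^{-1}\}}\frac{h(\xi)f(\xi)\prod_{r=1}^dD(\xi,w_r)}{[\xi^{-2}]\,D(\xi^{-1},x_j)}\Bigg).\tag{5}$$
If $h(z)=[\lambda qz]$ and $f(z)=[\lambda/(qz)]$, then
$$Z_{m,0}=Z_m^\square(x;x)\prod_{i=1}^m[\lambda x_i].\tag{6}$$

Identity (6) is a version of Theorem B with $m+1$ extra parameters. In Section 7 we also treat arbitrary prescribed inner column sums. This gives one formula that covers both the halved monotone triangles and the trapezoids of [H1].

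### 1.3 Method and credit

We use the six-vertex model. The weights $h,\tilde h$ are the U-turn weights of Tsuchiya and Kuperberg [T, K]. The diagonal weights are a triangular solution of the reflection equation [S], of the kind used for alternating sign triangles in [ABF]. The basis in Section 3 is a form of the factorizing basis of Maillet and Sanchez de Santos [MS]. The confluent limit in Section 5 follows an idea of [ICK].

The main point is that the U-turn boundary involves only $2^m$ elements of this basis. Each of them selects a single trapezoid, and the resulting sum is a determinant.

## 2. Local relations

We work over a field $\mathbb K$ of rational functions in all the parameters. Label the four edges of a cell by the partial row and column sums before and after it.

Let $\check R(\zeta)$ act on $\mathbb K^2\otimes\mathbb K^2$ by fixing the basis vectors $00$ and $11$, and on the span of $01,10$ by
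$$\frac{B(\zeta)}{[q^2/\zeta]},\qquad B(\zeta)=\begin{pmatrix}c&[\zeta]\\ [\zeta]&c\end{pmatrix},\qquad c=[q^2].$$
This is the standard six-vertex $R$-matrix. It satisfies $\check R(\zeta)\check R(1/\zeta)=1$.

We use the Yang–Baxter equation [B, K] in two forms. First, if $\check R_i$ acts on tensor factors $i$ and $i+1$, then
$$\check R_1(\zeta)\check R_2(\zeta\zeta')\check R_1(\zeta')=\check R_2(\zeta')\check R_1(\zeta\zeta')\check R_2(\zeta).$$
Second, take two vertically adjacent off-diagonal cells with row parameters $z_1$ (above) and $z_2$, and fix the top and bottom labels. Their weights form a matrix $L(z_1,z_2)$ from left labels to right labels, and
$$L(z_2,z_1)\,\check R(z_2/z_1)=\check R(z_2/z_1)\,L(z_1,z_2).\tag{7}$$
The cell weights are invariant under transposition. So (7) also holds for two horizontally adjacent cells, read from top to bottom.

In this section $\zeta=z_2/z_1$, $B=B(\zeta)$, and a subscript $i$ on a function means evaluation at $z_i$.

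**Lemma 1.** Let $\phi$ be a linear combination of $z$ and $z^{-1}$, and let $\psi(z)=\phi(1/(\rho z))$. Then
$$[\rho z_2^2]\,\phi_1=[\rho z_1z_2]\,\phi_2+[\zeta]\,\psi_2,\tag{8}$$
and the same holds with $\phi$ and $\psi$ interchanged. Moreover, the matrix
$$Y=\begin{pmatrix}c\,\phi_1\phi_2&[\rho z_1z_2]\,\psi_1\phi_2\\ [\rho z_1z_2]\,\phi_1\psi_2&c\,\psi_1\psi_2\end{pmatrix}$$
satisfies $BY=Y^{\mathsf T}B$, and interchanging $z_1,z_2$ transposes $Y$.

*Proof.* Both sides of (8) are linear combinations of $z_1^{\pm1}$, and they agree at $z_1=z_2$ and at $z_1=1/(\rho z_2)$. The relation between $\phi$ and $\psi$ is symmetric, which gives the second version. Eliminating the left sides of the two versions gives
$$[\rho z_1z_2](\psi_1\phi_2-\phi_1\psi_2)=[\zeta](\phi_1\phi_2-\psi_1\psi_2).$$
This says that $BY$ is symmetric. The last assertion is clear. ∎

Now let $\mathbf z=(z_1,\dots,z_{2m})$ be arbitrary. Define $\Psi(\mathbf z)\in(\mathbb K^2)^{\otimes 2m}$ as follows. Its coordinate at a word $s\in\{0,1\}^{2m}$ is the total cell weight of the arrays that satisfy (U1) and (U3) and have row sums $s$.

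**Lemma 2.** $\Psi(\dots,z_{i+1},z_i,\dots)=\check R_i(z_{i+1}/z_i)\,\Psi(\mathbf z)$.

*Proof.* Call the two parameters $z_1,z_2$. They occur only in a strip of width two, which runs down columns $i,i+1$, turns at the diagonal, and continues along rows $i,i+1$.

Fix the labels along the sides of the strip. The strip then contributes a product of matrices applied to the vector $00$, which $\check R$ fixes. All these matrices satisfy (7), except possibly the matrix $M$ of the three corner cells. It suffices to prove (7) for $M$.

Put $a=[qz_1z_2]$ and $b=[q/(z_1z_2)]$. Index columns by top labels and rows by right labels, in the order $00,01,10,11$. Then
$$M=\begin{pmatrix}
ae_1e_2& be_1g_2+cf_1e_2& ag_1e_2& bg_1g_2\\
ae_1f_2& cf_1f_2& ag_1f_2&0\\
ce_1g_2+bf_1e_2& af_1g_2& cg_1g_2&0\\
bf_1f_2&0&0&0\end{pmatrix}.$$
The four corner entries are symmetric in $z_1,z_2$, as (7) requires. The central block is $Y$ for $(\phi,\psi,\rho)=(f,g,q)$, so Lemma 1 applies to it.

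Let $v(z_1,z_2)$ consist of the two middle entries of the first column. By (8), the first entry of $Bv$ is
$$ce_1(af_2+[\zeta]g_2)+[\zeta]bf_1e_2=(ce_1+[\zeta]b)f_1e_2=[q^2/\zeta]\,af_1e_2.$$
Thus $\varepsilon(z_1,z_2)=\check R(\zeta)v(z_1,z_2)-v(z_2,z_1)$ has first entry zero. So does $\check R(1/\zeta)\varepsilon(z_1,z_2)=-\varepsilon(z_2,z_1)$. Since $[\zeta]\ne0$, it follows that $\varepsilon=0$.

Finally, the middle entries of the first row of $M(z_2,z_1)$ are those of $v(z_1,z_2)$ in reverse order, with $f$ and $g$ interchanged. Since $B$ is symmetric and commutes with reversal, the remaining relation follows. ∎

## 3. Expanding the U-turn boundary

Let $\mathcal Z=\{x_1^{\pm1},\dots,x_m^{\pm1}\}$. Take one copy of $(\mathbb K^2)^{\otimes2m}$ for each ordering $\mathbf z$ of $\mathcal Z$. Identify the copy for $\mathbf z$ with the copy for $(\dots,z_{i+1},z_i,\dots)$ by the map $\check R_i(z_{i+1}/z_i)$.

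The Yang–Baxter equation and $\check R(\zeta)\check R(1/\zeta)=1$ make these identifications consistent. We obtain one space $W$, with a system of coordinate functionals $\langle s|_{\mathbf z}$ for each ordering. By Lemma 2, $\Psi$ is a well-defined element of $W$.

For $T\subseteq\mathcal Z$ define
$$F_T=\langle 0^{2m-|T|}1^{|T|}|_{\mathbf z}\in W^*,$$
where $\mathbf z$ is any ordering that lists $T$ last. The choice does not matter, because $\check R$ acts trivially on $00$ and $11$. The *height* of a word $s$ is $\sum_i i s_i$.

**Lemma 3.** Fix any ordering $\mathbf z$, and let $s(T)$ be the indicator word of $T$. Then $F_T$ equals $\delta_T\langle s(T)|_{\mathbf z}$ plus a combination of words with $|T|$ ones and greater height, where
$$\delta_T=\prod_{i<j,\ z_i\in T,\ z_j\notin T}\frac{[z_j/z_i]}{[q^2z_i/z_j]}.$$
Hence the $F_T$ form a basis of $W^*$. Also, $\langle s(T)|_{\mathbf z}$ equals $\delta_T^{-1}F_T$ plus a combination of those $F_{T'}$ with $|T'|=|T|$ and $s(T')$ of greater height.

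*Proof.* Use induction on the number of factors in $\delta_T$. If there are none, the claim is the definition of $F_T$.

Otherwise choose $i$ with $z_i\in T$ and $z_{i+1}\notin T$, and apply the claim to the ordering with these two elements swapped. Its leading word has height one more than $s(T)$. Converting back to $\mathbf z$ changes heights by at most one. So the only term of height at most that of $s(T)$ comes from the leading word, through the off-diagonal entry $[z_{i+1}/z_i]/[q^2z_i/z_{i+1}]$ of $\check R_i$.

The other assertions follow by triangularity. ∎

Define $U\in W^*$, in the ordering $(x_1,x_1^{-1},\dots,x_m,x_m^{-1})$, by
$$U=K(x_1)\otimes\dots\otimes K(x_m),\qquad K(x)=\frac{h(x)\langle10|+\tilde h(x)\langle01|}{[q^2x^2]}.$$
Then $Z_{m,d}=U(\Psi)\prod_i[q^2x_i^2]$.

**Lemma 4.** The element $U\in W^*$ is unchanged if the $x_i$ in its definition are inverted or permuted.

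*Proof.* Invariance under one inversion means $K(x^{-1})\check R(x^{-2})=K(x)$. The two components of this equation are the two versions of (8) for $h,\tilde h$, with $\rho=q^2$, $z_1=x$ and $z_2=x^{-1}$.

For permutations it suffices to treat two adjacent pairs, with parameters $x$ and $y$. In the ordering $(x,y,x^{-1},y^{-1})$, their functional is
$$(K(x)\otimes K(y))\,\check R_2(1/(xy)).$$
Multiply it by the symmetric factor $[q^2x^2][q^2y^2][q^2xy]$. The coefficients of $0011$ and $1100$ become $[1/(xy)]\tilde h(x)\tilde h(y)$ and $[1/(xy)]h(x)h(y)$, which are symmetric in $x,y$.

Arrange the other four coefficients in a matrix with rows $s_3s_4\in\{01,10\}$ and columns $s_1s_2\in\{01,10\}$. This matrix is $Y$ for $(\phi,\psi,\rho)=(\tilde h,h,q^2)$ and $(z_1,z_2)=(x,y)$.

Interchanging $x$ and $y$ gives the matrix $Y^{\mathsf T}$ in the ordering $(y,x,y^{-1},x^{-1})$. The change of coordinates between the two orderings is $\check R(y/x)\otimes\check R(y/x)^{-1}$. It fixes $0011$ and $1100$, and it turns $Y^{\mathsf T}$ into $B^{-1}Y^{\mathsf T}B$. By Lemma 1 this equals $Y$. ∎

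From now on, $\sum_\xi$ runs over the $2^m$ tuples with $\xi_i\in\{x_i,x_i^{-1}\}$.

**Proposition 5.** We have $U=\sum_\xi C(\xi)\,F_{\{\xi_1,\dots,\xi_m\}}$, where
$$C(\xi)=\prod_i\frac{h(\xi_i)}{[\xi_i^{-2}]}\prod_{i<j}\frac{[q\xi_j]^2-[q\xi_i]^2}{[x_i]^2-[x_j]^2}.$$

*Proof.* By Lemma 3 we can write $U=\sum_{|T|=m}C_TF_T$.

In the ordering that defines $U$, let $W'$ be the span of the functionals $\langle s|$ with $s_1s_2\ne11$. This space does not change when the first two parameters are swapped.

Suppose that $T$ omits $x_1$ or $x_1^{-1}$. Put an omitted element first. Then $T$ can be moved to the end without touching the first position, so $F_T\in W'$. By a dimension count these $F_T$ span $W'$. Since $U\in W'$, we get $C_T=0$ whenever $T$ contains both $x_1$ and $x_1^{-1}$.

By Lemma 4 the same holds for every pair $x_i^{\pm1}$. So only the sets $T=\{\xi_1,\dots,\xi_m\}$ occur.

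For such a set, Lemma 4 lets us write $U=\bigotimes_i K(\xi_i)$ in the ordering $(\xi_1,\xi_1^{-1},\dots,\xi_m,\xi_m^{-1})$. The unique word of least height in this expression is $s(T)=1010\cdots10$. Lemma 3 gives
$$C_T=\prod_i\frac{h(\xi_i)}{[q^2\xi_i^2]}\prod_{i\le j}\frac{[q^2\xi_i\xi_j]}{[1/(\xi_i\xi_j)]}=C(\xi).\qquad∎$$

## 4. Proofs of Theorems D and B

**Proof of (5).** The value $F_{\{\xi_1,\dots,\xi_m\}}(\Psi)$ is the weight of the arrays with row sums $0^m1^m$ and parameters $(\xi_1^{-1},\dots,\xi_m^{-1},\xi_1,\dots,\xi_m)$. We show that there is exactly one such array.

The first nonzero row contains no $-1$, so it has sum $1$. Hence the first $m$ rows are zero.

Let $i>m$, and suppose that the partial column sums through row $i$ vanish in all columns $j>i$. This holds for $i=2m$ by (U3). Then row $i$ has no $1$ off the diagonal, so it is $(1,0,\dots,0)$, and the supposition holds for $i-1$. Thus each of the last $m$ rows is $(1,0,\dots,0)$.

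The upper and lower halves of this array have the weights
$$\prod_{i\le j}[q/(\xi_i\xi_j)]\prod_{i,j}[q\xi_j/\xi_i]\prod_{i,r}[qw_r/\xi_i]
\quad\text{and}\quad
\prod_if(\xi_i)\prod_{i<j}[q/(\xi_i\xi_j)]\prod_{i,r}[q/(\xi_iw_r)].$$
Since $D(x,y)=D(x,y^{-1})$, Proposition 5 gives
$$Z_{m,d}=\prod_i[q^2x_i^2]\ \sum_\xi C(\xi)\prod_{i=1}^m\Big(f(\xi_i)\prod_{j=1}^mD(\xi_i,x_j)\prod_{r=1}^dD(\xi_i,w_r)\Big).\tag{9}$$

As $D(\xi^{-1},y)=[q\xi]^2-[y]^2$, Cauchy's determinant reads
$$\prod_{i<j}\big([q\xi_j]^2-[q\xi_i]^2\big)=\frac{\prod_{i,j}D(\xi_i^{-1},x_j)}{\Delta(x)}\,\det\Big(\frac1{D(\xi_i^{-1},x_j)}\Big).$$
Insert this in (9). The product $D(\xi_i,x_j)D(\xi_i^{-1},x_j)=E(x_i,x_j)$ does not depend on the choice of $\xi_i$. Multilinearity in the rows now gives (5). ∎

**Proof of (6).** For $h(z)=[\lambda qz]$, Tsuchiya's formula ([T]; [K, Theorem 10], with $a=q$ and $b=\lambda$) states that
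$$Z^\square_m(x;y)=\frac{[q^2]^m\prod_i[q^2x_i^2][\lambda/y_i]\ \prod_{i,j}E(x_i,y_j)}{\Delta(x)\Delta(y)}\,\det\Big(\frac1{E(x_i,y_j)}\Big).\tag{10}$$
With our choice of $f$ we have $h(\xi)f(\xi)=[\lambda]^2-[q\xi]^2$, so
$$\frac{h(\xi)f(\xi)}{D(\xi^{-1},y)}=\frac{[\lambda y][\lambda/y]}{D(\xi^{-1},y)}-1.$$
Divide by $[\xi^{-2}]$ and sum over $\xi=x^{\pm1}$. The terms $-1$ cancel, and we obtain
$$[\lambda y][\lambda/y]\,\frac{[qx]^2-[q/x]^2}{[x^2]\,E(x,y)}=\frac{[q^2][\lambda y][\lambda/y]}{E(x,y)}.$$
Comparing (5) for $d=0$ with (10) for $y=x$ proves (6). ∎

Put $\tau=q+q^{-1}=[q^2]/[q]$ and $Q=\tau^2$. We need the following count. The first $2m$ columns of a U-trapezoid contain $2m^2+m$ cells, and their entries sum to $m$. So exactly $m$ of these columns have sum $1$. It follows that they contain
$$m-p\ \text{ diagonal 1s}\qquad\text{and}\qquad p+2\mu_0\ \text{ off-diagonal nonzero entries.}\tag{11}$$
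The discordant diagonal zeros are the bottom entries of the $p$ 10-columns.

**Proof of Theorem B.** Both sides of (6) are Laurent polynomials, so we may set $\lambda=q^{-1}$ and all $x_i=1$. Then $h(1)=0$, so only arrays with $u=0$ contribute. We cancel the common factor $\tilde h(1)^m\ne0$.

On the left we have $f(1)=-\tau[q]$ and $g(1)=-[q]$. By (11), the left half of a vertically symmetric triangle has weight $(-\tau)^m[q]^{2m^2+m}Q^\mu$, where $\mu$ is its number of $-1$s.

The matrices on the right with $u=0$ are the left halves of the vertically symmetric alternating sign matrices of order $2m+1$, with the zero last row removed. Such a half with $\mu$ entries $-1$ has weight $[q]^{2m^2}\tau^mQ^\mu$. The remaining factor in (6) is $(-[q])^m$.

Hence $\sum Q^\mu$ is the same for triangles and for matrices. In both cases the whole array has $m+2\mu$ entries $-1$. ∎

## 5. Proof of formula (3)

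Take $q,w_1,\dots,w_d$ to be generic complex numbers, and choose
$$f(z)=[qz]-\frac P\tau[z],\qquad h(z)=\frac{R[q^2z]-[z]}{[q^2]}.$$
Then $f(1)=[q]$, $g(1)=P[q]/\tau$, $h(1)=R$ and $\tilde h(1)=1$. Put
$$N(w)=[qw][q/w]=[q]^2-[w]^2,\qquad X(w)=[qw]/[q/w],\qquad X_r=X(w_r).$$
Expanding the brackets gives $[q^2]^2/N(w_r)=Q-2+X_r+X_r^{-1}$.

At $x_1=\dots=x_m=1$, the $r$th inner column therefore has weight
$$N(w_r)^mX_r^{\nu_r}(Q-2+X_r+X_r^{-1})^{\mu_r}.$$
By (11), the other cells have total weight $[q]^{2m^2+m}P^pQ^{\mu_0}$. So, if $G$ denotes the left side of (3),
$$Z_{m,d}\big|_{x=1}=[q]^{2m^2+m}\prod_rN(w_r)^m\cdot G.\tag{12}$$

To take the same limit in (9), substitute
$$t=t(\xi)=-\frac{[\xi]}{\tau[q\xi]},\qquad \bar t=t(\xi^{-1}),\qquad \alpha=\frac{t^2}{1+Qt},\qquad\beta=t+t^2.$$
Direct calculation gives
$$1+Qt=\frac{[q/\xi]}{[q\xi]},\quad 1+t=\frac{[q^2\xi]}{\tau[q\xi]},\quad 1+Q\alpha=\frac{[q]^2}{N(\xi)},\quad 1+Q\beta=\frac{[q]^2}{[q\xi]^2}.$$
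In particular, $\alpha$ is invariant under $\xi\mapsto\xi^{-1}$, and $t,\bar t$ are the two roots of $T^2-\alpha(1+QT)$. We now convert the factors of (9).

The formulas for $\alpha$ and $\beta$ give
$$\frac{[q\xi_j]^2-[q\xi_i]^2}{[x_i]^2-[x_j]^2}=\frac{\beta_j-\beta_i}{(\alpha_j-\alpha_i)(1+Qt_i)(1+Qt_j)}.$$

Next, $f(\xi)=[q\xi](1+Pt)$ and $h(\xi)=[q\xi](R+t+Rt)/[q]$. Also $[q^2][\xi^{-2}]=[q/\xi]^2-[q\xi]^2=QN(\xi)(t-\bar t)$. Therefore
$$\frac{h(\xi)f(\xi)}{[\xi^{-2}]}=\frac{(R+t+Rt)(1+Pt)}{\tau(1+Qt)(t-\bar t)}.$$

Finally, the identities $[q][qw/\xi]=[qw][q/\xi]+[w][\xi]$ and $\tau[w]=[qw]-[q/w]$ give
$$[q][qw/\xi]=[qw][q\xi]\big(1+(Q-1+X(w)^{-1})t\big).$$
Multiplying this by its image under $w\mapsto w^{-1}$ yields
$$D(\xi,w)=\frac{N(\xi)N(w)}{[q]^2}\,\kappa_{X(w)}(t).$$

Insert these expressions in (9), and write $\prod_{i<j}(\beta_j-\beta_i)$ as a Vandermonde determinant. Summing over $\xi$ row by row gives
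$$Z_{m,d}=\frac{A(x)}{\prod_{i<j}(\alpha_j-\alpha_i)}\ \det_{1\le i\le m,\ 0\le j<m}\Big(\frac{\Phi_j(t_i)-\Phi_j(\bar t_i)}{t_i-\bar t_i}\Big).\tag{13}$$
Here $t_i=t(x_i)$, and
$$\Phi_j(T)=(R+T+RT)(1+PT)(T+T^2)^j\prod_{r=1}^d\kappa_{X_r}(T)\prod_{s=1}^m\frac{\kappa_{X(x_s)}(T)}{1+QT},$$
$$A(x)=\prod_i\frac{[q^2x_i^2]}{\tau}\prod_{i,s}\frac{N(x_i)N(x_s)}{[q]^2}\prod_{i,r}\frac{N(x_i)N(w_r)}{[q]^2}.$$
At $x=1$, the last product in $\Phi_j$ equals $1$, and $A(x)$ equals the prefactor in (12).

For small $\alpha$, integration over a small fixed circle about $0$ gives
$$\frac{\Phi_j(t)-\Phi_j(\bar t)}{t-\bar t}=\frac1{2\pi\sqrt{-1}}\oint\frac{\Phi_j(T)\,dT}{T^2-\alpha(1+QT)}=\sum_{i\ge0}\alpha^i\,\langle T^{2i+1}\rangle(1+QT)^i\Phi_j(T).$$
This function is jointly analytic in $\alpha$ and in the parameters $x_s$ of $\Phi_j$.

Dividing the determinant in (13) by $\prod_{i<j}(\alpha_j-\alpha_i)$ replaces its rows by successive divided differences in $\alpha$. As $x\to1$, all $\alpha_i$ tend to $0$, and the divided differences tend to the coefficients of $\alpha^0,\dots,\alpha^{m-1}$. These coefficients are the matrix entries in (3).

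Comparison with (12) proves (3) for a Zariski dense set of values $(Q,X_1,\dots,X_d)$. Both sides are Laurent polynomials, so (3) holds identically. ∎

## 6. Theorem A and the product formulas

**Proof of (1).** For $l=2d+3$, set $R=0$ and all $X_r=1$ in (3).

Now let $l=1$. The case $m=1$ is trivial, so let $m\ge2$. The central column is $1,-1,\dots,1,0$, and the left half is a triangle with $2m-1$ rows and row sums $0,1,0,\dots,1,0$. Deleting its zero first row is a weight-preserving bijection onto the U-trapezoids of type $(m-1,0)$ with $u=m-1$. Taking the coefficient of $R^{m-1}$ in (3) gives
$$V_{m,1}=\det_{0\le i,j<m-1}\big(\langle t^{2i+1-j}\rangle(1+Pt)(1+Qt)^i(1+t)^{j+1}\big).$$
This is (1) for $k=0$, expanded along its first row $(1,0,\dots,0)$. ∎

**Proof of (2).** At $P=Q=1$, formula (1) becomes
$$\det_{0\le i,j<m}\binom{k+i+j}{2i-j}.$$
Mills, Robbins and Rumsey [MRR, Theorem 7] evaluated this determinant as the first product in (2). By [CK, Lemma 4.1 and (4.7)], the same determinant counts the tilings in Theorem A.

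At $(P,Q)=(1,2)$, put $s=1+2t$. The entries of (1) are
$$\langle t^{2i}\rangle\,\tfrac12(1+s)\,s^{i+k-1}\,4^{-j}(s^2-1)^j.$$
Column operations replace $(s^2-1)^j$ by $s^{2j}$. With $y=k+2j$, the entries become
$$\frac{4^{i-j}}2\left(\binom{y+i-1}{2i}+\binom{y+i}{2i}\right)=\frac{4^{i-j}}{(2i)!}\prod_{a=0}^{i-1}(y^2-a^2).$$
By Vandermonde's formula the determinant is $\prod_{i<j}4(j-i)(k+i+j)\big/\prod_i(2i)!$. This is the second product in (2). ∎

**Proof of (4).** With all variables equal to $1$, the entries of (3) are
$$\binom{k+i+j}{2i-j+1}+2\binom{k+i+j}{2i-j}=(k+3i+2)\,\frac{(k+i+j)!}{(2i-j+1)!\,(k+2j-i)!},$$
where $1/a!=0$ for $a<0$. Formula (4) follows from the case $x=1$, $y=k$ of Krattenthaler's evaluation [CK, Theorem 2.1]:
$$\det_{0\le i,j<m}\frac{(x+y+i+j-1)!}{(x+2i-j)!\,(y+2j-i)!}=\prod_{i=0}^{m-1}\frac{i!\,(x+y+i-1)!\,(2x+y+2i)_i\,(x+2y+2i)_i}{(x+2i)!\,(y+2i)!}.$$
For $k=1$, formula (4) simplifies to
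$$\prod_{j=1}^m\frac43\Big(\frac{j!\,(3j)!}{(2j)!^2}\Big)^2.$$
By Razumov and Stroganov [RS], this is the number of half-turn symmetric alternating sign matrices of order $2m+1$. ∎

This completes the proofs of Theorems A and C.

## 7. Prescribed inner column sums

Replace (U3) by the condition that the inner columns $r_1<\dots<r_\ell$ have sum $1$ and the others have sum $0$, where $0\le\ell\le m$. Call the resulting weighted sum $Z^{\mathbf r}_{m,d}$.

For $\ell=0$ the arrays are the U-trapezoids. For $\ell=m$ the first $2m$ columns vanish. Recording the positions of the partial column sums equal to $1$ then turns the arrays with $u=0$ into the halved monotone triangles of order $2m-1$ with bottom row $\mathbf r$ and entries at most $d$. The arrays with $u=m$ give those of order $2m$. These are the objects of [H1, Theorem 3.1], and the $-1$s correspond to the special entries counted there.

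For $\ell=m$, multivariate formulas of the following kind are known; see [Mo]. The theorem extends them to all $\ell$.

Put $\theta(z)=[q/z]/[qz]$. Let $\Omega=\prod_{i\le j}[qz_iz_j]\prod_{i,r}[qz_iw_r]$ be the cell weight of the zero array. For $J\subseteq\mathcal Z$ put
$$H_0(J)=\prod_{z\in J}\Big(\frac{f(z)}{e(z)}\prod_{r=1}^d\theta(zw_r)\Big)\prod_{\{z,z'\}\subseteq J,\ z\ne z'}\theta(zz').$$

**Theorem E.** We have
$$Z^{\mathbf r}_{m,d}=\Omega\prod_i[q^2x_i^2]\sum_\xi C(\xi)\sum_{\eta}H_0(J)\prod_{s=1}^{\ell}\Bigg(\frac{[q^2]}{[q\eta_sw_{r_s}]}\prod_{r>r_s}\theta(\eta_sw_r)\prod_{z\in J\cup\{\eta_1,\dots,\eta_{s-1}\}}\frac{[q^2z/\eta_s]}{[\eta_s/z]}\Bigg).$$
Here $\eta$ runs over the sequences of $\ell$ distinct elements of $\{\xi_1,\dots,\xi_m\}$, and $J$ is the set of the remaining elements.

*Proof.* The proof of Lemma 2 holds for any prescribed inner column sums. By Proposition 5 it suffices to compute $H(T)=F_T(\Psi)/\Omega$. For $d=0$, the argument of Section 4 shows that only one array contributes, and $H=H_0$.

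Now append one column with parameter $w$, and call the new function $H'$. Use an ordering that lists $T$ last, so that the row sums are $0\cdots01\cdots1$. The new column has no $1$ in a row of sum $0$, so it vanishes in all those rows. It has no $-1$ in a row of sum $1$.

If the column has sum $0$, it is therefore zero, and
$$H'(T)=H(T)\prod_{z\in T}\theta(zw).$$

If the column has sum $1$, it has a single $1$, in a row of $T$. By (7), appending the column is a well-defined operator on $W$. Its composite with $F_T$ is a combination of the $|T|$ words obtained from $0\cdots01\cdots1$ by changing one $1$ to $0$. The span of these words contains the $|T|$ independent functionals $F_{T\setminus\{\eta\}}$, $\eta\in T$, so they form a basis of it.

To find the coefficient of $F_{T\setminus\{\eta\}}$, list $\eta$ last. The word of least height is then the indicator word of $T\setminus\{\eta\}$, and it arises when the new $1$ lies in the last row. Lemma 3 gives
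$$H'(T)=\sum_{\eta\in T}\frac{[q^2]}{[q\eta w]}\,H(T\setminus\{\eta\})\prod_{z\in T\setminus\{\eta\}}\theta(zw)\frac{[q^2z/\eta]}{[\eta/z]}.$$
Iterating these two rules over the $d$ inner columns proves the formula. ∎
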